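\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\setlist{leftmargin=*}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hGamma}{\widehat{\Gamma}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
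\newcommand{\bcup}{\mathord{\cup}}
\newcommand{\bcap}{\mathord{\cap}}
\newcommand{\ctr}{\mathord{*}}

\title{On $3$-isoregular graphs with the parameters of Brouwer, Ivanov, and Klin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ch.~Pech and M.~Pech proved that the graphs of Brouwer, Ivanov, and Klin are $(3,5)$-regular but not $2$-homogeneous. We consider all $3$-isoregular graphs with parameters $(4t^2,\,2t^2-t,\,t^2-t,\,t^2-t)$, where $|t|\ge2$. We show that such a graph exists if and only if $|t|$ is a power of $2$, that each of them is $(3,5)$-regular, and that the only ones with the $6$-vertex condition are the complements of the binary affine polar graphs. Hence Klin's conjecture holds in this class, with the optimal constant $6$. The class is large: for $v=4^m$ it has at least $2^{(1-o(1))\sqrt v}$ members of order $v$. The proof attaches to each graph an ergodic action of a compact Lie group on a factor, and shows that this group is finite and has a central involution.
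\end{abstract}
\maketitle

\section{Introduction}

All graphs in this paper are finite and simple, and an embedding is an isomorphism onto an induced subgraph. Regularity and strong regularity are the first steps of the following hierarchy of counting conditions (cf.~\cite{Pec21,PP19}).

\begin{definition}
A graph $\Gamma$ is \emph{$(r,n)$-regular} if, for every graph $\Theta$ of order at most $n$ and every induced subgraph $\Delta$ of $\Theta$ of order at most $r$, all embeddings of $\Delta$ into $\Gamma$ have the same number of extensions to embeddings of $\Theta$.
\end{definition}

Strong regularity is $(2,3)$-regularity. Another name for $(2,n)$-regularity is the \emph{$n$-vertex condition}, and $(3,4)$-regular graphs are called \emph{$3$-isoregular}. These conditions imitate a symmetry condition.

\begin{definition}
A graph is \emph{$r$-homogeneous} if each isomorphism between induced subgraphs with at most $r$ vertices is the restriction of an automorphism.
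\end{definition}

An $r$-homogeneous graph is $(r,n)$-regular for all $n$. Klin conjectured a converse: there should be an $n_0$ such that every $(2,n_0)$-regular graph is $2$-homogeneous (cf.~\cite{FKM94}). Ch.~Pech \cite{Pec21} asked the corresponding question for $r=3$. The work closest to the present paper is the following.

\begin{description}
\item[1978] Cameron, Goethals, and Seidel \cite{CGS78} study strongly regular graphs with strongly regular subconstituents. They conjecture that, apart from grids and graphs with a vanishing Krein parameter, the examples of (negative) Latin square type have parameters $(4t^2,2t^2-t,t^2-t,t^2-t)$, up to complements.
\item[1989] Ivanov \cite{Iva89} finds a $(2,5)$-regular graph that is not $2$-homogeneous. Brouwer, Ivanov, and Klin \cite{BIK89} extend it to a series $\Gamma^{(m)}$ of $3$-isoregular graphs with these parameters, where $t=2^{m-1}$.
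\item[1992] Jaeger \cite{Jae92} relates $3$-isoregular graphs to spin models, in the sense of Jones \cite{Jon89}, for the Kauffman polynomial (see also Edge \cite{Edg19}).
\item[1994] Ivanov \cite{Iva94} constructs a series $\hGamma^{(m)}$ whose complements have $t=-2^{m-1}$.
\item[2000] Reichard \cite{Rei00} proves that both series are $(2,5)$-regular.
\item[2014] The point graphs of generalized quadrangles of order $(q,q^2)$ are shown to be $(2,7)$-regular by Reichard \cite{Rei15}, and $(3,7)$-regular by Ch.~Pech \cite{Pec21}. So $n_0\ge8$.
\item[2018] Ch.~Pech and M.~Pech \cite{PP19} prove that $\Gamma^{(m)}$ is $(3,5)$-regular and, for $m\ge4$, not $2$-homogeneous. They announce the same for $\hGamma^{(m)}$, $m\ge5$.
\item[2021] Brouwer, Ihringer, and Kantor \cite{BIhK23} construct $\lfloor v^{1/6}\rfloor!$ graphs of order at most $v$ that are $(2,4)$-regular. They know of no printed proof of the announcement.
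\item[2025] Schmidt and Yamashita \cite{SY25} show that the quantum automorphism groups of the binary affine polar graphs are monoidally equivalent to projective orthogonal and symplectic groups.
\end{description}

The proof in \cite{PP19} uses coordinates and the orbits of the automorphism group of $\Gamma^{(m)}$ on triples. Here we assume only $3$-isoregularity and the above form of the parameters. We determine for which $t$ such graphs exist, and for which $n$ each of them is $(2,n)$-regular or $(3,n)$-regular.

\section{Constructions and results}

\begin{definition}
Let $N\ge4$ be even and let $\eps=\pm1$. A graph is of \emph{Hadamard type $(N,\eps)$} if it is $3$-isoregular and its parameters as a strongly regular graph are
\[
(v,k,\lambda,\mu)=(4t^2,\;2t^2-t,\;t^2-t,\;t^2-t),\qquad t=\eps N/2 .
\]
\end{definition}

\begin{construction}\label{con}
Let $m\ge2$. Let $q$ be a quadratic form on $\F_2^{2m}$ with non-degenerate polar form $[\cdot,\cdot]$, hyperbolic if $\eps=1$ and elliptic if $\eps=-1$. Let $S$ be a maximal totally singular subspace. Its dimension $d$ is $m$ or $m-1$, respectively, and $\F_2^{2m}/S^\perp\cong\F_2^d$. Take any function $g\colon\F_2^{2m}/S^\perp\to\F_2$ with $g(0)=0$. The graph $\Gamma_g$ has vertex set $\F_2^{2m}$, and
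\[
x\sim y\iff q(x+y)+g(x+y)=1 .
\]
\end{construction}

For $\eps=1$ the functions $q+g$ are bent functions from the classical Maiorana--McFarland class. Three cases of the construction are familiar:
\begin{itemize}
\item for $g=0$ we get the complement of the affine polar graph $VO^\eps_{2m}(2)$, which we denote by $\Lambda_m^\eps$;
\item if $\eps=1$ and $g$ equals $1$ on all non-zero cosets, we get $\Gamma^{(m)}$;
\item if $\eps=-1$ and $g$ equals $1$ on all non-zero cosets, we get the complement of $\hGamma^{(m)}$.
\end{itemize}

The central theorem of the paper makes no reference to coordinates or automorphisms in its hypothesis.

\begin{theorem}\label{main}
Let $\Gamma$ be a graph of Hadamard type $(N,\eps)$. Then
\begin{enumerate}
\item $\Gamma$ is $(3,5)$-regular, and all its subconstituents are $(2,4)$-regular;
\item $N=2^m$ for some $m$;
\item the following are equivalent: $\Gamma$ is $(2,6)$-regular; $\Gamma$ is $2$-homogeneous; $\Gamma$ is $3$-homogeneous; $\Gamma\cong\Lambda_m^\eps$.
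\end{enumerate}
\end{theorem}

It applies to many graphs. By $\deg g$ we mean the degree of $g$ as a reduced polynomial in $d$ variables.

\begin{theorem}\label{family}
Fix $m\ge2$ and $\eps=\pm1$. Then
\begin{enumerate}
\item every $\Gamma_g$ is of Hadamard type $(2^m,\eps)$;
\item $\Gamma_g\cong\Lambda_m^\eps$ if and only if $\deg g\le3$;
\item the graphs $\Gamma_g$ form at least $2^{e}$ isomorphism classes, where $e=2^d-\sum_{i=0}^3\binom di-2m(d+1)$.
\end{enumerate}
\end{theorem}

The indicator function of $\F_2^d\setminus\{0\}$ has degree $d$, and regularity and homogeneity are invariant under complementation. So the two theorems give:

\begin{corollary}
Graphs of Hadamard type $(N,\eps)$ exist if and only if $N$ is a power of $2$. The graphs $\Gamma^{(m)}$, $m\ge4$, and $\hGamma^{(m)}$, $m\ge5$, are $(3,5)$-regular but not $(2,6)$-regular. For $v=4^m$ there are at least $2^{\sqrt v-O(m^3)}$ non-isomorphic graphs of order $v$ with these two properties.
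\end{corollary}

In particular, the number $5$ in the theorem of \cite{PP19} cannot be raised, and the number $6$ in Theorem~\ref{main} cannot be lowered. Theorem~\ref{main} is proved in Sections~\ref{s35}--\ref{s26}, and Theorem~\ref{family} in Section~\ref{sfam}.

\section{$(3,5)$-regularity of the graphs of Hadamard type}\label{s35}

Let $\Gamma$ be a graph with vertex set $X$. Put $f_{xy}=-1$ if $x\sim y$, and $f_{xy}=1$ otherwise; thus $f_{xx}=1$. The rows $f_x$ of this matrix are regarded as functions on $X$ and multiplied pointwise. For a graph $\Theta$ on $\{1,\dots,l\}$ and $j\le l$ put
\[
Z_\Theta(x_1,\dots,x_j)=\sum_{x_{j+1},\dots,x_l\in X}\ \prod_{\{a,b\}\in E(\Theta)}f_{x_ax_b}.
\]
The \emph{pattern} of a tuple of vertices records which entries are equal and which are adjacent.

\begin{lemma}\label{sums}
$\Gamma$ is $(r,n)$-regular if and only if, for all $j\le r$ and all $\Theta$ of order at most $n$, the value $Z_\Theta(x_1,\dots,x_j)$ depends only on the pattern of $(x_1,\dots,x_j)$.
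\end{lemma}
\begin{proof}
By deleting repeated entries one sees that $(r,n)$-regularity means the following: for $j\le r$ and $l\le n$, the number of extensions of a $j$-tuple to an $l$-tuple of prescribed pattern depends only on the pattern of the $j$-tuple. The summands of $Z_\Theta$ are determined by patterns, which gives one implication. Conversely, the indicator function of a pattern is a polynomial in the functions $f_{x_ax_b}$ and $\mathbf 1_{x_a=x_b}$. Since $f_{xy}^2=f_{xx}=1$, the sum of a monomial over $x_{j+1},\dots,x_l$ is some $Z_\Theta$ with $\Theta$ of order at most $l$, possibly multiplied by indicators of equalities among $x_1,\dots,x_j$.
\end{proof}

From now on we write $\delta=\eps N=2t$. The next lemma says that $(f_{xy})$ is a spin model. It is in the spirit of \cite{Jae92}, and we include a proof.

\begin{lemma}\label{spin}
A graph of order $N^2$ is of Hadamard type $(N,\eps)$ if and only if for all $x,y,z\in X$
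\begin{gather}
\sum_w f_{xw}=\delta,\qquad \sum_w f_{xw}f_{yw}=\delta^2\,\mathbf 1_{x=y},\label{had}\\
\sum_w f_{xw}f_{yw}f_{zw}=\delta\,f_{xy}f_{yz}f_{zx}.\label{st}
\end{gather}
\end{lemma}
\begin{proof}
The equations \eqref{had} express strong regularity with the given parameters. Together with \eqref{st} they show that the number of vertices with prescribed adjacencies to $x,y,z$ depends only on the pattern of $(x,y,z)$. Hence they imply $3$-isoregularity.

Now let $\Gamma$ be of Hadamard type. If two of $x,y,z$ coincide, then \eqref{st} follows from \eqref{had}. For distinct vertices spanning $i$ edges, the left side of \eqref{st} exceeds the right side by a number $e_i$ that depends only on $i$. Fix $x\ne y$. The other vertices $z$ are distributed as follows:
\[
\begin{array}{c|cccc}
z\text{ adjacent to}&\text{neither}&x\text{ only}&y\text{ only}&\text{both}\\\hline
x\not\sim y&t^2+t-2&t^2&t^2&t^2-t\\
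x\sim y&t^2+t&t^2-1&t^2-1&t^2-t
\end{array}
\]
(If $t=-2$, no triple is edgeless, and we put $e_0=0$.) By \eqref{had}, each side of \eqref{st}, as a function of $z$, has sum $0$, inner product $\delta^2f_{xy}$ with $f_x$, and sum of squares $\delta^4$. The first two facts give
\[
(t^2+t-2)e_0=-t^2e_1=(t^2-t)e_2,\qquad (t^2+t)e_1=-(t^2-1)e_2=(t^2-t)e_3 .
\]
Suppose that $e_2\ne0$. Then $t\neq-2$, and the third fact gives $e_0-2e_1+e_2=-8\delta$ and $e_1-2e_2+e_3=8\delta$. Adding these equations and dividing by $e_2$, we get
\[
0=\frac t{t+2}+\frac{t-1}t-1-\frac{t+1}t=-\frac2{t+2}-\frac2t .
\]
So $t=-1$, which is excluded. Thus $e_2=0$, and all $e_i$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
We apply Lemma~\ref{sums}. By strong regularity it is enough to treat $j=3$, so there are at most two summation variables. A variable that has degree at most $3$ in $\Theta$ can be summed out by \eqref{had} and \eqref{st}. This leaves a constant multiple of a sum of the same kind with fewer variables, possibly multiplied by the indicator of an equality among $x_1,x_2,x_3$. It remains to consider two variables $a,b$ of degree $4$. Apart from factors that do not involve $a$ and $b$, the sum is
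\begin{align*}
\sum_{a,b}(f_{xa}f_{xb}f_{ab})\,f_{ya}f_{za}\,f_{yb}f_{zb}
&=\frac1\delta\sum_w f_{xw}\Bigl(\sum_a f_{wa}f_{ya}f_{za}\Bigr)^2=\frac1\delta\sum_wf_{xw}\,\delta^2=\delta^2 .
\end{align*}
Here \eqref{st} was used first from right to left and then from left to right. So $\Gamma$ is $(3,5)$-regular. A count in a subconstituent at $x$ is a count in $\Gamma$ with $x$ as a further fixed vertex. Hence the subconstituents are $(2,4)$-regular.
\end{proof}

\section{Hidden symmetries of the graphs of Hadamard type}\label{shid}

Until the end of Section~\ref{s26}, $\Gamma$ is of Hadamard type $(N,\eps)$. We are going to attach a compact group to $\Gamma$. It will act on a matrix algebra of dimension $|X|$ rather than on $X$. For $\Lambda_m^\eps$ the link with classical groups is due to Schmidt and Yamashita \cite{SY25}. The idea of passing from a fibre functor to a subgroup that supports it goes back to \cite{Was89,EG01}.

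Let $V=\C^N$. Let $J=I$ if $\eps=1$, and let $J$ be the standard symplectic matrix if $\eps=-1$. Let $\widetilde G$ be the group of unitary matrices that preserve the form $\xi^TJ\eta$, and put $G=\widetilde G/\{\pm1\}$. This group acts faithfully by conjugation on $B=\End V$. Its action commutes with the anti-automorphism
\[
\theta\colon B\to B,\qquad \theta(b)=J^{-1}b^TJ .
\]
Note that $\theta^2=\id$, that $\Tr(\theta(b)b')=\Tr(b\,\theta(b'))$, and that $\theta$ inverts the elements of $\widetilde G$.

We need two groups of known results. The \emph{Brauer category} $\mathcal B(\delta)$ has the objects $0,1,2,\dots$. Its morphisms are the linear combinations of pairings, a closed loop having the value $\delta$.

\begin{theorem}[Lehrer and Zhang \cite{LZ15}]\label{brauer}
The linear monoidal category $\mathcal B(\delta)$ is generated by $s\colon2\to2$, $\bcup\colon0\to2$, and $\bcap\colon2\to0$, subject to the relations
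\begin{gather*}
s^2=1,\qquad (s\otimes1)(1\otimes s)(s\otimes1)=(1\otimes s)(s\otimes1)(1\otimes s),\qquad \bcap s=\bcap,\qquad \bcap\bcup=\delta,\\
(\bcap\otimes1)(1\otimes s)=(1\otimes\bcap)(s\otimes1),\qquad(\bcap\otimes1)(1\otimes\bcup)=1
\end{gather*}
and their horizontal and vertical mirror images. There is a full monoidal functor $\Psi$ from $\mathcal B(\delta)$ to the representations of $\widetilde G$, with $\Psi(n)=V^{\otimes n}$ and
\[
\Psi(s)(\xi\otimes\eta)=\eps\,\eta\otimes\xi,\qquad \Psi(\bcap)(\xi\otimes\eta)=\xi^TJ\eta,\qquad \Psi(\bcup)=\sum_{i,j}(J^{-1})_{ij}\,e_i\otimes e_j .
\]
\end{theorem}

We identify $V\otimes V$ with $B$ by $\xi\otimes\eta\mapsto\xi\eta^TJ$. Then $\Psi$ maps $\bcup$, $1\otimes\bcap\otimes1$, $s$, and $\bcap$ to the unit of $B$, the multiplication of $B$, $\theta$, and $\eps\Tr$, respectively.

A \emph{unitary fibre functor} on a compact group is a linear monoidal functor, compatible with adjoints, from its finite-dimensional unitary representations to finite-dimensional Hilbert spaces. A continuous action on an operator algebra is \emph{ergodic} if only the scalars are fixed. A \emph{factor} is a von Neumann algebra with centre $\C$.

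\begin{theorem}\label{erg}
Let $K$ be a compact Lie group.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{(\cite[Theorem~3.9]{BDV06})} For every unitary fibre functor $\Phi$ on $K$ there are an ergodic action of $K$ on a unital $C^*$-algebra $\mathcal A$ with faithful invariant state, and equivariant linear maps $Y_E\colon E\to\Phi(E)\otimes\mathcal A$, one for each representation $E$, with the following properties. They are natural in $E$. We have $Y_\C(1)=1$ and $Y_{E\otimes E'}(\xi\otimes\xi')=Y_E(\xi)_{13}Y_{E'}(\xi')_{23}$. The coordinates of $Y_E$ in a basis of $\Phi(E)$ form a basis of $\Hom_K(E,\mathcal A)$.
\item \textup{(\cite{HLS81})} For an ergodic action of $K$ on a unital $C^*$-algebra or a von Neumann algebra, the invariant state is a trace, and every irreducible representation occurs with finite multiplicity.
\item \textup{(\cite[\S10]{Tak73}, \cite{Was89})} Every ergodic action of $K$ on a von Neumann algebra is induced from an ergodic action of a closed subgroup on a factor.
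\end{enumerate}
\end{theorem}

\begin{proposition}\label{model}
There are a closed subgroup $H\le G$, an ergodic action of $H$ on a factor $M$, and unital algebra homomorphisms $\iota_x\colon B\to M$, $x\in X$, that form a basis of $\Hom_H(B,M)$ and satisfy
\begin{equation}\label{iota}
\iota_x(\theta(b))=\frac1\delta\sum_yf_{xy}\,\iota_y(b),\qquad\sum_x\iota_x(b)=N\Tr(b)\,1\qquad(b\in B).
\end{equation}
\end{proposition}
\begin{proof}
Consider the star with centre $\ctr$ and set of leaves $X$. Choose $\alpha\in\C$ with $\alpha^2=1/\delta$, so that $\bar\alpha=\eps\alpha$. We let the generators of $\mathcal B(\delta)$ act on linear combinations of walks in the star, by the following substitutions of subwalks:
\begin{align*}
s(\ctr x\ctr)&=\frac1\delta\sum_yf_{xy}\,(\ctr y\ctr),&\bcup(\ctr)&=\alpha\sum_x(\ctr x\ctr),&\bcap(\ctr x\ctr)&=\alpha\,(\ctr),\\
s(x\ctr y)&=f_{xy}\,(x\ctr y),&\bcup(x)&=\alpha^{-1}(x\ctr x),&\bcap(x\ctr y)&=\alpha^{-1}\mathbf 1_{x=y}\,(x).
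\end{align*}
Substitutions at different places commute. The rules are compatible with reversing walks and with transposing matrices, so the mirror images in Theorem~\ref{brauer} need no separate check. The relations $s^2=1$ and $\bcap s=\bcap$ follow from \eqref{had} and $f_{xy}^2=f_{xx}=1$. On the walks $(\ctr x\ctr y)$ the braid relation is \eqref{st}, and both sides of the fifth relation give $\alpha f_{xy}(\ctr y)$. The walks $(x\ctr y\ctr)$ are covered by reversal. The other two relations are immediate.

The walks of length $2n$ that start at $\ctr$ form an orthonormal basis of $(\C^X)^{\otimes n}$. So we get a monoidal functor $\Phi_0$ on the even objects of $\mathcal B(\delta)$, with $\Phi_0(2n)=(\C^X)^{\otimes n}$. Let $\dagger$ be the antilinear contravariant involution of $\mathcal B(\delta)$ that respects tensor products and satisfies $s^\dagger=s$ and $\bcup^\dagger=\eps\bcap$. Both $\Phi_0$ and $\Psi$ turn $\dagger$ into the adjoint. For $D\colon0\to2n$ the morphism $D^\dagger D$ is a scalar, and therefore $\|\Phi_0(D)\|^2=D^\dagger D=\|\Psi(D)\|^2$. Any morphism between even objects can be brought reversibly into this form by bending its lower ends upwards. Hence $\Phi_0$ and $\Psi$ annihilate the same morphisms.

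As $\Psi$ is full, $\Phi(\Psi(D))=\Phi_0(D)$ defines a functor on the $G$-modules $B^{\otimes n}$. Every irreducible representation of $G$ is a summand of one of these. So $\Phi$ extends to a unitary fibre functor on $G$, with $\Phi(B)=\C^X$.

Take $\mathcal A$ from Theorem~\ref{erg}(a), and write $Y_B(b)=\alpha\sum_x(\ctr x\ctr)\otimes\iota'_x(b)$. Naturality for $\bcup$ and $1\otimes\bcap\otimes1$ says that each $\iota'_x$ is a unital homomorphism. Naturality for $s$ and $\bcap$ gives \eqref{iota}. Let $M'$ be the von Neumann algebra generated by $\mathcal A$ in the GNS representation of its invariant trace. It has the same isotypic components as $\mathcal A$, since these are finite-dimensional. So the action on $M'$ is ergodic, and the $\iota'_x$ form a basis of $\Hom_G(B,M')$.

By Theorem~\ref{erg}(c), $M'=\Ind_H^GM$ for a factor $M$. That is, $M'$ consists of the bounded measurable functions $\varphi\colon G\to M$ with $\varphi(\gamma h)=h^{-1}\cdot\varphi(\gamma)$ for $h\in H$. By Frobenius reciprocity, the formula $\iota'(b)(\gamma)=\iota(\gamma^{-1}\cdot b)$ defines a linear bijection between $\Hom_G(B,M')$ and $\Hom_H(B,M)$. These functions of $\gamma$ are continuous. Evaluation at $\gamma=1$ shows that the maps $\iota_x$ corresponding to the $\iota'_x$ have the required properties.
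\end{proof}

Let $\sigma=\sum_{i,j}e_{ij}\otimes e_{ji}\in B\otimes B$ be the flip of $V\otimes V$. In $B\otimes M$ define
\[
u_x=(\id\otimes\iota_x)(\sigma),\qquad p_x=\frac1N(\theta\otimes\id)(u_x).
\]
From the properties of the flip we get
\begin{equation}\label{flip}
u_x^2=1,\qquad u_x(b\otimes1)u_x=1\otimes\iota_x(b),\qquad(\Tr\otimes\id)(p_x)=\frac1N .
\end{equation}
The graph can be read off from the algebra $\cZ=(B\otimes M)^H$ of fixed points.

\begin{lemma}\label{Z}
The algebra $\cZ$ is commutative and invariant under $\theta\otimes\id$. Its minimal projections are the $N^2$ elements $p_x$, and
\begin{equation}\label{up}
u_x=\eps\sum_yf_{xy}\,p_y .
\end{equation}
The $\iota_x$ are injective $*$-homomorphisms.
\end{lemma}
\begin{proof}
The map $\iota\mapsto(\id\otimes\iota)(\sigma)$ is a linear bijection from $\Hom_H(B,M)$ to $\cZ$. So the $u_x$ form a basis of $\cZ$, and so do the $p_x$, because $\theta$ is equivariant. Since $(\theta\otimes\id)(\sigma)=(\id\otimes\theta)(\sigma)$, the first equation of \eqref{iota} gives $Np_x=\delta^{-1}\sum_yf_{xy}u_y$. Applying $\theta\otimes\id$ we obtain \eqref{up}. The second equation of \eqref{iota} gives $\sum_xp_x=1$. Moreover,
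\[
N^2p_x^2=\sum_{i,j,k,l}\theta(e_{kl}e_{ij})\otimes\iota_x(e_{ji}e_{lk})=N^2p_x .
\]
In a finite-dimensional complex algebra, idempotents with sum $1$ are pairwise orthogonal (compare ranks and traces in the regular representation). Thus $\cZ$ is a commutative $C^*$-algebra, and its idempotents are self-adjoint. By \eqref{up}, $u_x$ is self-adjoint, which means that $\iota_x$ preserves adjoints. It is injective because $B$ is simple.
\end{proof}

\section{The structure of the group $H$}\label{sH}

The first aim is to show that $H$ is finite. We do this by finding a commutative subalgebra of $M$ which would otherwise be too large to fit into a factor.

For $A\in B\otimes M$, let $A^{(1)},A^{(2)}\in B\otimes B\otimes M$ be the copies of $A$ that use the first and the second factor $B$, respectively. We write $\sigma$ for $\sigma\otimes1$.

\begin{lemma}\label{classical}
Let $x,y\in X$ and $A=u_xu_y$. Then
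\begin{equation}\label{AA}
u_x^{(2)}A^{(1)}u_x^{(2)}=A^{(1)}A^{(2)} .
\end{equation}
The matrix entries of $A$ generate a commutative unital $C^*$-subalgebra of $M$. It can be identified equivariantly with $C(\cO)$, where $\cO\subseteq B$ is an $H$-orbit of self-adjoint unitaries, in such a way that $A$ becomes the inclusion map $\cO\to B$.
\end{lemma}
\begin{proof}
The elements $\sigma,u_x^{(1)},u_x^{(2)}$ are the images of the three transpositions of $V^{\otimes3}$ under $\id\otimes\id\otimes\iota_x$, and likewise for $y$. Hence $u_y^{(1)}u_y^{(2)}=\sigma u_y^{(1)}$ and $u_x^{(1)}\sigma=u_x^{(2)}u_x^{(1)}$. By Lemma~\ref{Z}, $A=u_yu_x$, and $A$ is a self-adjoint unitary. So
\[
A^{(1)}A^{(2)}=u_x^{(1)}u_y^{(1)}u_y^{(2)}u_x^{(2)}=u_x^{(1)}\sigma u_y^{(1)}u_x^{(2)}=u_x^{(2)}A^{(1)}u_x^{(2)} .
\]
The right side has square $1$, so $A^{(1)}$ and $A^{(2)}$ commute. This says that the entries of $A$ commute with each other. The set of entries is closed under adjoints. A character of the algebra they generate is determined by the matrix to which it sends $A$. Thus the spectrum is a compact set $\cO$ of self-adjoint unitary matrices. As $A$ is fixed by $H$, the group acts on $\cO$ by conjugation. By ergodicity there is only one orbit.
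\end{proof}

\begin{lemma}\label{split}
Suppose that $\dim H>0$. Then $x$ and $y$ can be chosen so that $2\dim\cO>\dim H$ and some point of $\cO\times\cO$ has a finite stabilizer in $H$.
\end{lemma}
\begin{proof}
Let $\fh\subseteq B$ be the Lie algebra of $H$, and let $\ell\ge1$ be its rank. Choose a basis $(T_i)$ of the real space $\sqrt{-1}\,\fh$ of Hermitian matrices that is orthonormal for the trace form, and such that $T_1,\dots,T_\ell$ commute. Note that $\theta(T_i)=-T_i$. The Hermitian operator $\Omega=\sum_iT_i\otimes T_i$ is $H$-invariant. If $\xi_1,\dots,\xi_N$ is an orthonormal basis of common eigenvectors of $T_1,\dots,T_\ell$, then
\[
\sum_j\langle\Omega(\xi_j\otimes\xi_j),\xi_j\otimes\xi_j\rangle=\sum_{i,j}\langle T_i\xi_j,\xi_j\rangle^2\ge\sum_{i\le\ell}\Tr(T_i^2)=\ell .
\]
So $\Omega$ has an eigenvalue $\kappa\ge\ell/N$.

Fix any $x$. The element $\Omega_x=(\id\otimes\iota_x)(\Omega)$ lies in $\cZ$ and has the same spectrum as $\Omega$. Choose $y$ with $\Omega_xp_y=\kappa p_y$. By \eqref{flip} and $\Tr(T_i\theta(b))=-\Tr(T_ib)$ we have
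\begin{equation}\label{ptr}
(\Tr\otimes\id)(\Omega_xu_y)=-N\,(\Tr\otimes\id)(\Omega_xp_y)=-\kappa .
\end{equation}
Conjugation by $u_x^{(2)}$ commutes with taking the trace over the first factor. By \eqref{flip} and \eqref{AA} it maps
\[
\Omega_x^{(1)}\mapsto\Omega\otimes1,\qquad A^{(1)}\mapsto A^{(1)}A^{(2)},\qquad u_y^{(1)}=u_x^{(1)}A^{(1)}\mapsto\sigma A^{(1)}A^{(2)} .
\]
These images lie in $B\otimes B\otimes C(\cO)$, and we evaluate them at a point $a\in\cO$.

Since $\Omega_x$ commutes with $A$, the operator $\Omega$ commutes with $a\otimes a$. So conjugation by $a$ preserves the span of the $T_i$ and induces an automorphism of $\fh$ with square $1$. Let $\fk$ and $\fp$ be its eigenspaces for $1$ and $-1$. Taking the trace over the second factor as well, we obtain from \eqref{ptr}
\[
\dim\fk-\dim\fp=\sum_i\Tr(T_iaT_ia)=\Tr\bigl(\Omega\,\sigma\,(a\otimes a)\bigr)=-N\kappa\le-\ell .
\]
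As $\dim\cO=\dim\fp$, this gives $2\dim\cO\ge\dim H+\ell$.

Let $\mathfrak a$ be a maximal abelian subspace of $\fp$. Choose a generic $Q\in\mathfrak a$, so that its centralizer $\fp^Q$ in $\fp$ equals $\mathfrak a$. The map $\operatorname{ad}Q$ is skew-symmetric and sends $\fk$ to $\fp$ and $\fp$ to $\fk$. These two restrictions therefore have equal rank, and
\[
\ell\le\dim\fp-\dim\fk=\dim\mathfrak a-\dim\fk^Q\le\ell-\dim\fk^Q .
\]
Hence $\fk^Q=0$. Scale $Q$ so that it is small, and put $a'=e^Qae^{-Q}=e^{2Q}a\in\cO$. An element of $\fh$ that commutes with $a$ and $a'$ lies in $\fk$ and commutes with $e^{2Q}$, hence with $Q$. So it is zero, and the stabilizer of $(a,a')$ is finite.
\end{proof}

\begin{proposition}\label{finite}
The group $H$ is finite.
\end{proposition}
\begin{proof}
Suppose not, and take $C(\cO)\subseteq M$ from Lemma~\ref{split}. The set $P$ of points of $\cO\times\cO$ with finite stabilizer is open and non-empty. Let $L^2(M)$ be the Hilbert space of the invariant trace. Left and right multiplication define a $*$-representation of $C(\cO\times\cO)$ on $L^2(M)$ that is covariant for $H$.

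The $H$-invariant functions on $\cO\times\cO$ preserve the isotypic components of $L^2(M)$, and these are finite-dimensional. So the invariant functions are simultaneously diagonalizable. It follows that
\[
L^2(M)=\bigoplus_\omega L_\omega ,
\]
where $\omega$ runs through the $H$-orbits on $\cO\times\cO$, and $L_\omega$ is the range of the spectral projection of $\omega$. By Mackey's imprimitivity theorem, $L_\omega$ is induced from a unitary representation of the stabilizer of a point of $\omega$.

A smooth action of a compact Lie group on a compact manifold has finitely many conjugacy classes of stabilizers \cite[Chapter~IV]{Bre72}, and a finite group has finitely many irreducible representations. If $L_\omega\ne0$ for infinitely many $\omega\subseteq P$, then infinitely many of these spaces contain a copy of one and the same non-zero representation of $H$. This contradicts the finiteness of the multiplicities.

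So only finitely many orbits $\omega\subseteq P$ have $L_\omega\ne0$. They are closed, and they are nowhere dense because $\dim H<2\dim\cO$. Choose a non-empty open set $W\times W'\subseteq P$ that avoids them, and non-zero functions $\varphi,\varphi'\in C(\cO)$ supported in $W$ and $W'$. Then $\varphi M\varphi'=0$. In a factor this is impossible for non-zero $\varphi$ and $\varphi'$.
\end{proof}

By Theorem~\ref{erg}(b), the factor $M$ is now finite-dimensional, say $M=\End U$ with $\dim U=\nu$. Each $h\in H$ acts on $M$ by conjugation with a unitary $c_h$. Choose a preimage $\hat h\in\widetilde G$ of $h$, and put $z_h=\hat h\otimes c_h$. Then $\cZ$ is the commutant of the projective representation $h\mapsto z_h$ on $V\otimes U$.

The next lemma shows that $H$ is a group of central type. Such groups also govern the quantum isomorphisms of graphs constructed in \cite{MRV19}.

\begin{lemma}\label{ctype}
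We have $\Tr c_h=0$ for $h\ne1$, and $|H|=\nu^2$. The $c_h$ form a basis of $M$. If $R$ is a Sylow $p$-subgroup of $H$, then the $p$-part $\nu_p$ of $\nu$ divides the degree of every projective representation of $R$ that has the same cocycle as $h\mapsto c_h$.
\end{lemma}
\begin{proof}
The characters of $B$ and $M$ are $|\Tr\hat h|^2$ and $|\Tr c_h|^2$. From $\dim M^H=1$ and $\dim\cZ=N^2$ we get
\[
\sum_{h\in H}\bigl(N^2-|\Tr\hat h|^2\bigr)\,|\Tr c_h|^2=0 .
\]
For $h\ne1$ the first factor is positive, so $\Tr c_h=0$. Now $\dim M^H=1$ gives $|H|=\nu^2$. The $c_h$ are pairwise orthogonal, so they form a basis. By the orthogonality relations, an irreducible projective representation $E$ of $R$ with the given cocycle occurs in $U$ with multiplicity $\nu\dim E/|R|=\nu\dim E/\nu_p^2$. This is an integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $p$ be an odd prime, and let $R$ be a Sylow $p$-subgroup of $H$. As $|R|$ is odd, we may choose the preimages so that $h\mapsto\hat h$ is a homomorphism on $R$. Then $h\mapsto z_h$ and $h\mapsto c_h$ have the same cocycle on $R$. The range of $p_x$ is invariant under all $z_h$, and by \eqref{flip} it has dimension $\nu/N$. By Lemma~\ref{ctype}, $\nu_p$ divides $\nu/N$. So $p$ does not divide $N$.
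\end{proof}

\begin{proposition}\label{centre}
The centre of $H$ contains an involution. Moreover, $\cZ$ lies in the span of the $z_h$.
\end{proposition}
\begin{proof}
For $L\le H$ let $M_L$ be the span of $\{c_h\mid h\in L\}$, and put $\cZ_L=(B\otimes M_L)^L$. Let $\cZ'_L\subseteq\cZ_L$ be the centre of the twisted group algebra spanned by $\{z_h\mid h\in L\}$. Call $h\in L$ \emph{$L$-regular} if $z_h$ commutes with $z_{h'}$ for all $h'\in C_L(h)$. As in every twisted group algebra, $\cZ'_L$ has a basis with one element for each conjugacy class of $L$-regular elements, and the support of that element is the class.

The commutant $\cZ=\cZ_H$ of the $z_h$ is commutative. So it lies in their bicommutant, which is their span. Thus $\cZ_H=\cZ'_H$, and there are exactly $N^2$ $H$-regular classes.

The map $\theta\otimes\id$ preserves $\cZ$ and sends $z_h$ to $\hat h^{-1}\otimes c_h$. Apply it to the basis element of a regular class. Since the $c_h$ are linearly independent, $\hat h^{-1}$ is a multiple of $\hat h$ for each $h$ in the class. Hence
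\begin{equation}\label{invol}
h^2=1\quad\text{for every $H$-regular }h .
\end{equation}

Let $R$ be a Sylow $2$-subgroup of $H$. It is non-trivial, since $N$ divides $\nu$. By Lemma~\ref{ctype}, the algebra $M_R$ of dimension $\nu_2^2$ is a full matrix algebra in which the $c_h$, $h\ne1$, have trace $0$. So $M_R$ is the regular representation of $R$ under conjugation, just as $M$ is that of $H$. In particular, $\dim\cZ_R=N^2$.

By \eqref{invol}, each of the $N^2$ $H$-regular classes meets $R$, and the intersection consists of $R$-regular elements. The number of $R$-regular classes is $\dim\cZ'_R\le N^2$. Therefore $\cZ'_R=\cZ_R$, and
\begin{equation}\label{fusion}
\text{every $R$-regular class is the intersection of $R$ with a conjugacy class of $H$.}
\end{equation}

Let $L$ be $H$ or $R$, and let $E\ne0$ be an $L$-submodule of $B$. As $M_L$ is the regular representation, $(E\otimes M_L)^L$ has a non-zero element. This element lies in $\cZ'_L$, and its coefficients with respect to the $c_h$ lie in $E$. So
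\begin{equation}\label{sub}
\text{$E$ contains $\hat h$ for some $L$-regular $h$.}
\end{equation}
Let $j$ be any involution in the centre of $R$. Then $\C\hat\jmath$ is an $R$-submodule of $B$, so $j$ is $R$-regular by \eqref{sub}. By \eqref{fusion}, no other element of $R$ is conjugate to $j$ in $H$.

Glauberman's $Z^*$-theorem \cite{Gla66} states that an involution with this property is central modulo the largest normal subgroup $O$ of $H$ of odd order. If $O=1$, we are done.

Suppose that $O\ne1$. Its preimage in $\widetilde G$ is $\{\pm1\}\times\widetilde O$ with $\widetilde O\cong O$, and $V$ is a faithful self-dual $\widetilde O$-module. A group of odd order has no non-trivial self-dual irreducible representation. So $V$ has at least two isotypic components under $\widetilde O$, and $H$ permutes the projections onto them. The combinations of these projections that have trace $0$ form a non-zero $H$-submodule $E$ of commuting matrices. By \eqref{invol} and \eqref{sub}, the $H$-regular $h$ with $\hat h\in E$ generate a non-trivial normal $2$-subgroup of $H$. This subgroup lies in $R$ and contains an involution $j$ from the centre of $R$. All $H$-conjugates of $j$ lie in $R$, so they are equal to $j$.
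\end{proof}

\section{$(2,6)$-regularity of the graphs of Hadamard type}\label{s26}

Write $x\approx y$ if multiplication by $f_xf_y$ preserves the set $\{\pm f_w\mid w\in X\}$. This is an equivalence relation on $X$. We show that it is non-trivial, and that it is detected by a graph on six vertices.

\begin{lemma}\label{pair}
For every $x\in X$ there is an $x'\ne x$ with $x\approx x'$.
\end{lemma}
\begin{proof}
Let $j$ be a central involution of $H$. Conjugation by $\hat\jmath\otimes1$ commutes with the action of $H$ and with $\theta\otimes\id$. So it induces a permutation $p_x\mapsto p_{x'}$ of the minimal projections of $\cZ$, and it maps $u_x$ to $u_{x'}$. By \eqref{up} and \eqref{flip},
\[
\sum_yf_{xy}f_{x'y}\,p_y=u_xu_{x'}=\hat\jmath^{\,-1}\otimes\iota_x(\hat\jmath).
\]
The right side is not a scalar, so $x'\ne x$. It lies in the span of the $z_h$, and $\hat\jmath^{\,-1}=\pm\hat\jmath$. Hence it is a multiple of $z_j$. Thus the function $f_xf_{x'}$ is independent of $x$ up to sign, and $f_xf_{x'}f_w=\pm f_{w'}$ for all $w$.
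\end{proof}

The next proof is the third-moment argument familiar from linearity testing.

\begin{lemma}\label{K6}
For all $x,y\in X$ we have $\delta^{-7}Z_{K_6}(x,y)\le1$, with equality if and only if $x\approx y$.
\end{lemma}
\begin{proof}
For $z\in X$ expand the function $\varphi_z=f_{xy}f_{yz}f_{zx}\cdot f_xf_yf_z$ as $\sum_w\tau_{zw}f_w$. By \eqref{had} and \eqref{st} we have $\sum_w\tau_{zw}^2=1$ and $\sum_w\tau_{zw}=1$. So $\sum_w\tau_{zw}^3\le1$, with equality exactly when $\varphi_z$ is one of the functions $\pm f_w$ (the sign is then $+$). Using \eqref{st} for the triangle $a,b,c$, we get
\[
Z_{K_6}(x,y)=\sum_{z,a,b,c}\varphi_z(a)\varphi_z(b)\varphi_z(c)f_{ab}f_{bc}f_{ca}
=\frac1\delta\sum_{z,w}\Bigl(\sum_a\varphi_z(a)f_{wa}\Bigr)^3=\delta^5\sum_{z,w}\tau_{zw}^3 .
\]
There are $\delta^2$ choices of $z$, and the claim follows.
\end{proof}

\begin{lemma}\label{polar}
The relation $\approx$ has a single class if and only if $\Gamma\cong\Lambda_m^\eps$.
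\end{lemma}
\begin{proof}
In $\Lambda_m^\eps$ we have $f_xf_yf_z=\pm f_{x+y+z}$, so there is a single class. Conversely, assume that there is a single class. Fix $o\in X$ and put $\chi_x=f_{ox}\cdot f_of_x$. These functions are distinct and have value $1$ at $o$. By assumption they are closed under multiplication up to sign, and evaluation at $o$ shows that the sign is $+$. So the rule $\chi_{x+y}=\chi_x\chi_y$ makes $X$ a vector space over $\F_2$ with zero $o$.

The expression $\chi_x(y)=f_{ox}f_{oy}f_{xy}$ is symmetric in $x$ and $y$. Hence it equals $(-1)^{[x,y]}$ for a non-degenerate bilinear form. Define $q$ by $f_{ox}=(-1)^{q(x)}$. Summing the values of $f_o\chi_{x+y}=f_o\chi_x\chi_y$ by means of \eqref{had} and \eqref{st}, we find $f_{o,x+y}=f_{xy}$. Thus $f_{xy}=(-1)^{q(x+y)}$ and $q(x+y)=q(x)+q(y)+[x,y]$. So $q$ is a quadratic form, and $\sum_x(-1)^{q(x)}=\delta$ shows that its type is $\eps$.
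\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Let $\Gamma$ be $(2,6)$-regular. By Lemmas~\ref{sums}, \ref{pair}, and~\ref{K6}, the relation $\approx$ contains all edges or all non-edges. The table in the proof of Lemma~\ref{spin} shows that $\Gamma$ and its complement are connected. So $\approx$ has a single class, and $\Gamma\cong\Lambda_m^\eps$.

The graph $\Lambda_m^\eps$ is invariant under translations and isometries. The pattern of a triple $(0,x,y)$ determines the linear relations between $x$ and $y$ and the restriction of $q$ to their span. So $\Lambda_m^\eps$ is $3$-homogeneous by Witt's theorem. Finally, $3$-homogeneity implies $2$-homogeneity, which implies $(2,6)$-regularity.
\end{proof}

\section{Regularity and isomorphisms of the graphs $\Gamma_g$}\label{sfam}

We return to Construction~\ref{con}, where $f_{xy}=(-1)^{q(x+y)+g(x+y)}$ and $\sum_w(-1)^{q(w)}=\eps2^m=\delta$. For $x,y,z\in\F_2^{2m}$ put $s=x+y+z$. Polarization gives
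\begin{equation}\label{three}
q(w+x)+q(w+y)+q(w+z)=q(w+s)+q(x+y)+q(y+z)+q(z+x).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{family}(1)]
We use Lemma~\ref{spin}. Split the sum in \eqref{st} into sums over the cosets of $S$. On each of them the terms with $g$ are constant. The sum of $(-1)^{q(w+s)}$ over such a coset vanishes unless the coset lies in $s+S^\perp$. For $w\in s+S^\perp$ we have
\[
g(w+x)+g(w+y)+g(w+z)=g(y+z)+g(z+x)+g(x+y).
\]
Together with \eqref{three}, this shows that the sum equals $f_{xy}f_{yz}f_{zx}\sum_w(-1)^{q(w+s)}$. So \eqref{st} holds, and the case $y=z$ gives the row sums.

Next, up to a sign that does not depend on $w$,
\begin{equation}\label{two}
f_{xw}f_{yw}=\pm(-1)^{[x+y,w]+g(w+x)+g(w+y)} .
\end{equation}
If $x+y\notin S^\perp$, this has sum $0$ on each coset of $S$. If $0\ne x+y\in S^\perp$, it is a non-trivial character up to sign. So \eqref{had} holds.
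\end{proof}

\begin{proof}[Proof of Theorem~\ref{family}(2)]
By \eqref{three} we have $f_xf_yf_z=\pm(-1)^{\psi}f_s$, where
\[
\psi(w)=g(w+x)+g(w+y)+g(w+z)+g(w+s).
\]
So $f_xf_yf_z$ is a row up to sign if and only if $(-1)^\psi=\pm f_sf_{s+e}$ for some $e$. Since $\psi$ is constant on the cosets of $S$, \eqref{two} shows that this forces $e\in S^\perp$, and then $\psi$ is affine. Conversely, an affine function on $\F_2^{2m}/S^\perp$ differs by a constant from $[e,\cdot\,]$ for some $e\in S$, and this $e$ satisfies the condition. The functions $\psi$ are the translates of the second derivatives of $g$. They are all affine if and only if $\deg g\le3$. Now apply Lemma~\ref{polar}.
\end{proof}

\begin{lemma}\label{iso}
Let $\phi\colon\Gamma_g\to\Gamma_{g'}$ be an isomorphism that fixes $0$ and each vector of some basis of $S$. Then $\deg(g+g')\le3$.
\end{lemma}
\begin{proof}
For $e\in S$ we have $f_{0w}f_{ew}=(-1)^{[e,w]}$ in both graphs. Hence $\phi$ maps each coset of $S^\perp$ onto itself. With $h=g+g'$ it follows that $h(x+y)=q(x+y)+q(\phi x+\phi y)$ for all $x,y$. For a list $P$ of vectors let $\Sigma P$ be its sum. If $P$ and $P'$ have even length, then
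\begin{equation}\label{lists}
\sum_{x\in P,\;y\in P'}h(x+y)=[\Sigma P,\Sigma P']+[\Sigma\phi P,\Sigma\phi P'].
\end{equation}
Let $P'$ consist of four vectors with sum $0$, and take $P=(0,e)$ with $e\in S^\perp$. The left side of \eqref{lists} vanishes, so $[\phi e,\Sigma\phi P']=0$. Since $\phi$ permutes $S^\perp$, we get $\Sigma\phi P'\in S$. Therefore the right side of \eqref{lists} vanishes whenever both lists consist of four vectors with sum $0$. This means that all fourth derivatives of $h$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{family}(3)]
Fix a basis of $S$ and a graph $\Gamma$. For each $g$ with $\Gamma_g\cong\Gamma$ choose an isomorphism $\phi_g\colon\Gamma_g\to\Gamma$. There are at most $2^{2m(d+1)}$ possibilities for the images of $0$ and of the basis. If $\phi_g$ and $\phi_{g'}$ agree on these vectors, then Lemma~\ref{iso} applies to $\phi_{g'}^{-1}\phi_g$. So at most $2^{2m(d+1)+d+\binom d2+\binom d3}$ of the $2^{2^d-1}$ functions $g$ give a graph isomorphic to $\Gamma$.
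\end{proof}

\section{Outlook}

The hypothesis on the parameters in Theorem~\ref{main} cannot be omitted. For part (3) this is shown by the generalized quadrangles of \cite{Rei15,Pec21}. For part (1), consider the $3$-isoregular graph with parameters $(162,56,10,24)$, whose subconstituents have parameters $(56,10,0,2)$ and $(105,32,4,12)$ (cf.~\cite{CGS78}). It contains no $K_4$. So in the second subconstituent the common neighbours of two non-adjacent vertices span $32\binom42/72=8/3$ edges on average. This subconstituent is therefore not $(2,4)$-regular, and the graph is not $(3,5)$-regular.

Klin's conjecture for arbitrary strongly regular graphs is not settled by our results, and neither is Pech's question for arbitrary $3$-isoregular graphs. Our method depends on the relation $s^2=1$. For the other spin models of \cite{Jae92}, quantum groups take the place of $G$, and the proof of Proposition~\ref{finite} does not apply. Within the Hadamard type, we do not know whether $H$ is always a $2$-group, or whether the lower bound in Theorem~\ref{family}(3) is close to the true number of graphs.

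\begin{thebibliography}{99}

\bibitem{BDV06} J.~Bichon, A.~De Rijdt, and S.~Vaes, \emph{Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups}, Comm. Math. Phys. \textbf{262} (2006), 703--728.

\bibitem{Bre72} G.~E.~Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{BIhK23} A.~E.~Brouwer, F.~Ihringer, and W.~M.~Kantor, \emph{Strongly regular graphs satisfying the $4$-vertex condition}, Combinatorica \textbf{43} (2023), 257--276; arXiv:2107.00076.

\bibitem{BIK89} A.~E.~Brouwer, A.~V.~Ivanov, and M.~H.~Klin, \emph{Some new strongly regular graphs}, Combinatorica \textbf{9} (1989), 339--344.

\bibitem{CGS78} P.~J.~Cameron, J.-M.~Goethals, and J.~J.~Seidel, \emph{Strongly regular graphs having strongly regular subconstituents}, J. Algebra \textbf{55} (1978), 257--280.

\bibitem{Edg19} J.~R.~Edge, \emph{Spin models for singly-generated Yang--Baxter planar algebras}, arXiv:1902.08984.

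\bibitem{EG01} P.~Etingof and S.~Gelaki, \emph{On cotriangular Hopf algebras}, Amer. J. Math. \textbf{123} (2001), 699--713.

\bibitem{FKM94} I.~A.~Farad\v zev, M.~H.~Klin, and M.~E.~Muzichuk, \emph{Cellular rings and groups of automorphisms of graphs}, in: Investigations in algebraic theory of combinatorial objects, Kluwer, 1994, 1--152.

\bibitem{Gla66} G.~Glauberman, \emph{Central elements in core-free groups}, J. Algebra \textbf{4} (1966), 403--420.

\bibitem{HLS81} R.~H{\o}egh-Krohn, M.~B.~Landstad, and E.~St{\o}rmer, \emph{Compact ergodic groups of automorphisms}, Ann. of Math. \textbf{114} (1981), 75--86.

\bibitem{Iva89} A.~V.~Ivanov, \emph{Non rank $3$ strongly regular graphs with the $5$-vertex condition}, Combinatorica \textbf{9} (1989), 255--260.

\bibitem{Iva94} A.~V.~Ivanov, \emph{Two families of strongly regular graphs with the $4$-vertex condition}, Discrete Math. \textbf{127} (1994), 221--242.

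\bibitem{Jae92} F.~Jaeger, \emph{Strongly regular graphs and spin models for the Kauffman polynomial}, Geom. Dedicata \textbf{44} (1992), 23--52.

\bibitem{Jon89} V.~F.~R.~Jones, \emph{On knot invariants related to some statistical mechanical models}, Pacific J. Math. \textbf{137} (1989), 311--334.

\bibitem{LZ15} G.~I.~Lehrer and R.~B.~Zhang, \emph{The Brauer category and invariant theory}, J. Eur. Math. Soc. \textbf{17} (2015), 2311--2351.

\bibitem{MRV19} B.~Musto, D.~Reutter, and D.~Verdon, \emph{The Morita theory of quantum graph isomorphisms}, Comm. Math. Phys. \textbf{365} (2019), 797--845.

\bibitem{Pec21} Ch.~Pech, \emph{On highly regular strongly regular graphs}, Algebr. Comb. \textbf{4} (2021), 843--878; arXiv:1404.7716.

\bibitem{PP19} Ch.~Pech and M.~Pech, \emph{On a family of highly regular graphs by Brouwer, Ivanov, and Klin}, Discrete Math. \textbf{342} (2019), 1361--1377; arXiv:1807.10525.

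\bibitem{Rei00} S.~Reichard, \emph{A criterion for the $t$-vertex condition of graphs}, J. Combin. Theory Ser. A \textbf{90} (2000), 304--314.

\bibitem{Rei15} S.~Reichard, \emph{Strongly regular graphs with the $7$-vertex condition}, J. Algebraic Combin. \textbf{41} (2015), 817--842; arXiv:1401.6816.

\bibitem{SY25} S.~Schmidt and M.~Yamashita, \emph{Quantum symmetry of $3$-transitive graphs}, arXiv:2508.02562.

\bibitem{Tak73} M.~Takesaki, \emph{Duality for crossed products and the structure of von Neumann algebras of type III}, Acta Math. \textbf{131} (1973), 249--310.

\bibitem{Was89} A.~Wassermann, \emph{Ergodic actions of compact groups on operator algebras. I. General theory}, Ann. of Math. \textbf{130} (1989), 273--319.

\end{thebibliography}

\end{document}
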